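\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}

\newcommand\FF{\mathbb{F}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\II{\mathcal{I}}
\newcommand\PP{\mathcal{P}}
\newcommand\ga{\mathfrak{a}}
\DeclareMathOperator{\codim}{codim}

\numberwithin{equation}{section}

\title[Counting ideals by Euclidean division]
{Counting the ideals of the algebra of Laurent\\
polynomials in two variables by Euclidean division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Laurent polynomial ring, ideal, partition, Euler's function, enumeration}

\subjclass[2020]{05A17, 13F20, 11T55, 14C05}


\begin{document}

\begin{abstract}
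We give a short, self-contained proof of Kassel and Reutenauer's formula for the number of
ideals of codimension~$n$ of $\FF_q[x,y,x^{-1},y^{-1}]$. The proof is a single induction,
based on division by a monic polynomial. It uses no Gr\"obner bases, no matrices,
no Hilbert schemes and no reduction to local rings.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a prime power and let $C_n(q)$ be the number of ideals of codimension~$n$
of the $\FF_q$-algebra $\FF_q[x,y,x^{-1},y^{-1}]$.
Given a partition~$\lambda$, we write $e_k$ for the number of its parts equal to~$k$,
$\ell(\lambda) = \sum_k e_k$ for its length, and $v(\lambda)$ for the number of
indices~$k$ such that $e_k \geq 1$.

The purpose of this note is to give a simple proof of the following theorem of
Kassel and Reutenauer\,\cite[Th.\,1.1]{KR}.

\begin{theorem}\label{th-main}
For all $n \geq 1$,
\begin{equation*}
C_n(q) = \sum_{\lambda \,\vdash n} \, (q-1)^{2v(\lambda)} \, q^{n-\ell(\lambda)}
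\prod_{k \,:\, e_k \geq 1} \frac{q^{2e_k}-1}{q^2-1} \, .
\end{equation*}
The right-hand side is a monic element of~$\ZZ[q]$ of degree~$2n$, and is a multiple of~$(q-1)^2$.
\end{theorem}

In\,\cite{KR} the product is written with the differences $d_1, \ldots, d_t$ between the lengths of
consecutive columns of~$\lambda$. These are our multiplicities in reverse order: $d_i = e_{t+1-i}$.

The two corollaries drawn in\,\cite[Cor.\,1.2 and\,1.4]{KR} can be read off from the proof.

\begin{coro}\label{cor-main}
(a) The polynomial $P_n(q) = C_n(q)/(q-1)^2$ satisfies $P_n(1) = \sum_{d | n} d$.

(b) Both $C_n(q)$ and~$P_n(q)$ are palindromic, and
\begin{equation*}
1 + \sum_{n\geq 1} \frac{C_n(q)}{q^n} \, t^n
= \prod_{k\geq 1} \frac{(1-t^k)^2}{(1-qt^k)(1-q^{-1}t^k)} \, .
\end{equation*}
\end{coro}

We know of three earlier ways to obtain Theorem\,\ref{th-main} or the equivalent product formula.

(a) The proof in\,\cite{KR} starts from Conca and Valla's theorem\,\cite{CV} describing the ideals
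of each Gr\"obner cell by the maximal minors of a polynomial matrix. It then establishes
criteria on these minors for the invertibility of~$y$ and of~$x$, and counts the matrices
satisfying both.

(b) As explained in\,\cite[Sect.\,6.3]{KR}, one can combine the mixed Hodge polynomials of the
Hilbert schemes of the torus\,\cite{GS, HLR} with a theorem of Katz\,\cite[Appendix]{HR}.

(c) In the manner of G\"ottsche\,\cite{Go}, one can form an Euler product over the closed points
of the torus and insert the number of ideals of given colength in a two-dimensional regular local ring.
The difficulty then lies in the local count, which comes from the cell decomposition of
Ellingsrud and Str\o mme\,\cite{ES} or from the filtration argument of Lustig\,\cite{Lu}
(see\,\cite{Ly} for a modern generalization).

Our proof needs none of these results. We regard $x$ as a polynomial variable over the principal
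ideal domain $R = \FF_q[y,y^{-1}]$. Suppose that an ideal of finite codimension of~$R[x]$ contains
a monic polynomial of degree~$k$. After dividing its elements of degree~$<k$ by their greatest
common factor~$p \in R$, we find among them a monic polynomial of degree~$k-1$.
We count the ways of undoing this step, and iterate.

The ingredients have a history. The structure of the ideals of~$R[x]$ that underlies the induction
was found by Szekeres\,\cite{Sz} (see also Lazard\,\cite{Laz}), and the ideals of finite index
of a polynomial ring over a Dedekind domain were counted by Segal\,\cite{Se}.
The closest work is that of Fukshansky, K\"uhnlein and Schwerdt\,\cite[Sect.\,3--4]{FKS}.
They count the ideals of finite index of~$\ZZ[x]$, and of similar polynomial rings, by the same
induction, expressed in terms of triangular matrices; the number~$|p|^k$ in Step~3 of
Section\,\ref{ssec-proof-prop} corresponds to their Lemma\,3.1. They do not treat Laurent polynomials
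in~$x$. Colon ideals also drive the local induction in\,\cite{Ly}.
Finally, Lemma\,\ref{lem-suslin} below is a lemma from Suslin's elementary proof of
Serre's conjecture (see\,\cite[Chap.\,III, \S\,1]{Lam}).

We add two observations. First, Suslin's lemma and one colon ideal carry out the inductive step
with no normal form at all. Second, the invertibility of~$x$ costs just one condition per step:
a uniformly distributed residue modulo~$p$ has to be a unit.

Section\,\ref{sec-prelim} contains two standard preliminaries. The inductive step is the subject of
Section\,\ref{sec-step}. We deduce the theorem and its corollary in Section\,\ref{sec-proofs}.

\section{Preliminaries}\label{sec-prelim}

Throughout, $R = \FF_q[y,y^{-1}]$, and codimensions are taken over~$\FF_q$.
Let $\PP$ be the set of monic polynomials of~$\FF_q[y]$ with non-zero constant term, including~$1$.
Every non-zero ideal of~$R$ is equal to~$pR$ for a unique $p \in \PP$.
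The ring $R/pR \cong \FF_q[y]/(p)$ has $|p| = q^{\deg p}$ elements.
We denote by~$\varphi(p)$ the number of its units, so that $\varphi(1) = 1$.

\subsection{From Laurent polynomials to polynomials}\label{ssec-adm}

For an ideal~$I$ of~$R[x]$, set $I(0) = \{ f(0) \mid f \in I\} \subseteq R$.
We call $I$ \emph{admissible} if it has finite codimension and $I(0) = R$.
The last condition says that $I$ contains an element of the form $1 - xh$,
that is, that $x$ is invertible modulo~$I$.

If $I$ is admissible, the projection $R[x] \to R[x]/I$ extends uniquely to~$R[x,x^{-1}]$.
The kernel~$K$ of the extension has the same codimension as~$I$, and $K \cap R[x] = I$.
Every ideal~$K$ of finite codimension of~$R[x,x^{-1}]$ arises in this way:
in the finite ring $R[x,x^{-1}]/K$ the inverse of~$x$ is a positive power of~$x$,
so $R[x]$ maps onto this ring.
Thus \emph{$C_n(q)$ is the number of admissible ideals of codimension~$n$}.

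\subsection{Summing Euler's function}

The next formula is\,\cite[Lemma\,2.5]{KR}. We prove it by Gauss's classical argument.

\begin{lemma}\label{lem-euler}
Let $c_d$ be the sum of~$\varphi(p)$ over all $p\in \PP$ of degree~$d$. Then
\begin{equation}\label{eq-euler}
\sum_{d\geq 0} c_d \, t^d = \frac{(1-qt)^2}{(1-t)(1-q^2t)}
= 1 + (q-1)^2 \sum_{d \geq 1} \frac{q^{2d}-1}{q^2-1} \, t^d .
\end{equation}
\end{lemma}

\begin{proof}
Since $\PP$ has $(q-1)q^{d-1}$ elements of degree $d\geq 1$, the series
$Z(t) = \sum_{p\in\PP} t^{\deg p}$ is equal to $(1-t)/(1-qt)$.
Reducing to lowest terms the $|p|$~fractions $r/p$, where $r \in \FF_q[y]$ and $\deg r < \deg p$,
we get $|p| = \sum \varphi(p')$, the sum being over the divisors $p' \in \PP$ of~$p$.
Hence $Z(qt) = Z(t) \sum_d c_d \, t^d$, which is the first equality.
The second one follows from $(1-qt)^2 = (1-t)(1-q^2t) + (q-1)^2 t$.
\end{proof}

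\section{Ideals containing a monic polynomial}\label{sec-step}

For elements of~$R[x]$ the words ``monic'' and ``degree'' refer to the variable~$x$,
whereas $\deg p$ still denotes the degree in~$y$ of $p\in \PP$.
Given an ideal~$I$ of~$R[x]$, let $I_{<k}$ be the $R$-module of its elements of degree~$<k$.
If $g \in I$ is monic of degree~$k$, then Euclidean division by~$g$ gives
\begin{equation}\label{eq-div}
R[x] = R[x]_{<k} \oplus (g) \qquad \text{and} \qquad I = I_{<k} \oplus (g).
\end{equation}

\subsection{Lowering the degree}

Let $\II_k$ be the set of admissible ideals containing a monic polynomial of degree~$k$.
In particular, $\II_0 = \{R[x]\}$.

\begin{prop}\label{prop-step}
Let $k\geq 1$. For each $I \in \II_k$ there is a unique pair $(p,J) \in \PP \times \II_{k-1}$ such that
\begin{equation}\label{eq-pair}
I_{<k} = p \, J_{<k} \, .
\end{equation}
Each pair $(p,J) \in \PP \times \II_{k-1}$ is obtained from exactly $\varphi(p)\, |p|^{k-1}$
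ideals $I \in \II_k$, and all of these have codimension $\codim J + k \deg p$.
\end{prop}

The proof requires one auxiliary fact.

\begin{lemma}[Suslin]\label{lem-suslin}
Let $I$ be an ideal of~$R[x]$ containing a monic polynomial~$g$ of degree $k\geq 1$,
and let $\ga$ be the ideal of~$R$ formed by the coefficients of~$x^{k-1}$ in the elements of~$I_{<k}$.
Then all coefficients of the elements of~$I_{<k}$ lie in~$\ga$.
\end{lemma}

\begin{proof}
Let $f \in I_{<k}$ and let $a \in \ga$ be its coefficient of~$x^{k-1}$.
Then $xf - ag$ belongs to~$I_{<k}$ and is congruent to~$xf$ modulo~$\ga$.
So the image of~$I_{<k}$ in~$(R/\ga)[x]$ is stable under multiplication by~$x$.
As it consists of polynomials of degree~$<k$, it is zero.
\end{proof}

\subsection{Proof of Proposition\,\ref{prop-step}}\label{ssec-proof-prop}

Note that any $J \in \II_{k-1}$ is generated as an ideal by~$J_{<k}$,
by\,\eqref{eq-div} applied in degree~$k-1$.

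\smallskip
\emph{Step 1: existence of the pair.}
Let $I \in \II_k$, and let $\ga$ be as in Lemma\,\ref{lem-suslin}.
Since $I$ has finite codimension, $I \cap R \neq 0$.
By the lemma, $\ga$ is non-zero, say $\ga = pR$ with $p\in \PP$,
and $p$ divides every element of~$I_{<k}$. Therefore the ideal
\[
J = \{ f \in R[x] \mid pf \in I \}
\]
satisfies\,\eqref{eq-pair}. It is admissible because it contains~$I$.
It contains a monic polynomial of degree~$k-1$ because $p \in \ga$.

\smallskip
\emph{Step 2: uniqueness of the pair.}
If \eqref{eq-pair} holds with $J \in \II_{k-1}$, then comparing the coefficients of~$x^{k-1}$
gives $\ga = pR$. So $I$ determines~$p$, hence~$J_{<k}$, hence~$J$.

\smallskip
\emph{Step 3: going back.}
Fix $(p,J) \in \PP \times \II_{k-1}$.
The monic polynomials of degree~$k$ in~$J$ form a coset~$G$ of~$J_{<k}$.
For $g\in G$ we have $J = J_{<k} \oplus (g)$, and so the ideal $I_g = pJ + (g)$ decomposes as
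\[
I_g = p\, J_{<k} \oplus (g).
\]
Thus $I_g$ satisfies\,\eqref{eq-pair}. Conversely, an ideal $I \in \II_k$ satisfying\,\eqref{eq-pair}
is contained in~$J$ by Steps~1 and~2. It therefore contains some $g\in G$,
and $I = I_g$ by\,\eqref{eq-div}. It remains to count the admissible ideals among the~$I_g$.

The $R$-module $J_{<k}$ has finite index in $R[x]_{<k} \cong R^k$, so it is free of rank~$k$. Hence
\[
J/I_g \cong J_{<k}/pJ_{<k} \cong (R/pR)^k ,
\]
and $\codim I_g = \codim J + k \deg p$.
Moreover, $I_g = I_{g'}$ if and only if $g - g' \in pJ_{<k}$.
The ideals~$I_g$ are thus in bijection with the $|p|^k$ classes of~$G$ modulo~$pJ_{<k}$.

\smallskip
\emph{Step 4: the invertibility of~$x$.}
Since $J(0) = R$, we have $I_g(0) = pR + g(0)R$.
So $I_g$ is admissible if and only if $g(0)$ is a unit modulo~$p$.
Since $J_{<k}$ generates~$J$ and $J(0) = R$, the $R$-linear map
\[
J_{<k}/pJ_{<k} \to R/pR \, , \qquad f \mapsto f(0),
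\]
is surjective. Each residue modulo~$p$ is therefore the value of~$g(0)$ for exactly
$|p|^{k-1}$ classes of~$G$, and so $\varphi(p)\, |p|^{k-1}$ of the ideals~$I_g$ are admissible.
\qed

\section{Proofs of the theorem and of the corollary}\label{sec-proofs}

\subsection{Proof of Theorem\,\ref{th-main}}

Every admissible ideal~$I$ of codimension~$n$ belongs to~$\II_n$.
Indeed, $1, x, \ldots, x^n$ are linearly dependent over~$\FF_q$ modulo~$I$,
so $I$ contains a monic polynomial of degree at most~$n$, hence one of degree~$n$.

Apply Proposition\,\ref{prop-step} for $k = n, n-1, \ldots, 1$, ending with the only element~$R[x]$
of~$\II_0$. This attaches to each ideal in~$\II_n$ a sequence $(p_1, \ldots, p_n) \in \PP^n$.
Each such sequence comes from exactly $\prod_k \varphi(p_k)\, |p_k|^{k-1}$ ideals,
all of codimension $\sum_k k \deg p_k$.
Grouping the sequences according to the degrees $e_k = \deg p_k$ and using Section\,\ref{ssec-adm},
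we obtain
\begin{equation}\label{eq-sum}
C_n(q) = \sum_{e_1 + 2e_2 + \cdots + ne_n = n} \; \prod_{k=1}^n \, c_{e_k} \, q^{(k-1)e_k} .
\end{equation}
The tuples $(e_1, \ldots, e_n)$ in this sum are the multiplicities of the partitions~$\lambda$ of~$n$,
and $\sum_k (k-1)e_k = n - \ell(\lambda)$.
Inserting the values of~$c_d$ given by Lemma\,\ref{lem-euler} yields the stated formula.

For $d\geq 1$, $c_d$ is a monic element of~$\ZZ[q]$ of degree~$2d$ divisible by~$(q-1)^2$.
The term indexed by~$\lambda$ is thus a monic element of~$\ZZ[q]$ of degree $n+\ell(\lambda)$
divisible by~$(q-1)^2$. The remaining assertions follow, since $\ell(\lambda) \leq n$
with equality only for $\lambda = 1^n$.
\qed

\begin{exa}
For $n=3$ the partitions $(1,1,1)$, $(2,1)$ and~$(3)$ contribute to\,\eqref{eq-sum} as follows:
\[
C_3(q) = c_3 + q\, c_1^2 + q^2 c_1 = (q-1)^2 \, (q^4 + q^3 + q + 1).
\]
This agrees with the tables of\,\cite{KR}.
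\end{exa}

\subsection{Proof of Corollary\,\ref{cor-main}}

We argue as in\,\cite[Sect.\,6]{KR}.

(a) Divide\,\eqref{eq-sum} by~$(q-1)^2$ and set $q=1$. Only the partitions with $v(\lambda) = 1$
survive. There is one for each divisor~$d$ of~$n$, with $d$ equal parts, and it contributes~$d$.

(b) By\,\eqref{eq-sum} the left-hand side is $\prod_{k\geq 1} \sum_{e \geq 0} c_e \, (t^k/q)^e$,
and \eqref{eq-euler} turns this into the stated product.
The product is unchanged when $q$ is replaced by~$q^{-1}$, so $q^{2n} C_n(q^{-1}) = C_n(q)$
and $q^{2n-2} P_n(q^{-1}) = P_n(q)$.
\qed

\end{document}
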